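\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
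\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2^{\vee}\rangle}
\newcommand{\edge}{\;\textrm{---}\;}

\title[Quasi-reductive parabolic subalgebras: a short proof]
{A short proof of the classification of quasi-reductive parabolic subalgebras
in exceptional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parabolic subalgebra of a complex simple Lie algebra $\g$ is quasi-reductive
when one of its coadjoint stabilizers is reductive in $\g$. In the exceptional
types, these subalgebras were classified by Baur and Moreau. We give a short
proof of their theorem which needs neither a computer nor the index formula.
It rests on one calculation in $\fsl_2$-modules. This calculation yields a
type-free criterion for all parabolic subalgebras invariant under the
opposition involution, and leaves only a few small cases in type $\mathrm{E}_6$.
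\end{abstract}

\section*{Introduction}

Let $Q$ be a connected complex linear algebraic group with Lie algebra $\q$ and
center $Z$. One calls $\q$ \emph{quasi-reductive} if, for some $f\in\q^*$, the
coadjoint stabilizer of $f$ in $Q$ is reductive modulo $Z$. Duflo was led to
this condition by harmonic analysis, see \cite{Du}. It holds for reductive Lie
algebras and, by a result of Kostant, for their Borel subalgebras. It may fail
for other parabolic subalgebras, and deciding when it does is a question about
simple Lie algebras.

Panyushev \cite{P05} showed that it never fails in types A and C. The orthogonal
case is due to Duflo, Khalgui and Torasso \cite{DKT}, and Baur and Moreau
\cite{BM} finished the classification by treating the exceptional types. Their
proof combines the index formula of Tauvel--Yu and Joseph, a transitivity and an
additivity theorem, several families of explicit stabilizers, and linear systems
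in types $\mathrm{E}_8$ and $\mathrm{E}_6$. One of these systems, and eleven
quasi-reductive cases, are settled by computer. Moreau and Yakimova \cite{MY}
later obtained the latter cases by hand, in the course of determining the maximal
reductive stabilizers.

The purpose of this paper is to give a simpler proof of the whole theorem of Baur
and Moreau (Theorem~\ref{t-main}). Let $\p$ be a standard parabolic subalgebra,
and let $\cK$ be the set of roots of Kostant's cascade which occur in its
nilradical. They give commuting copies of $\fsl_2$. Under these, the Lie algebra
splits into simple blocks, and one of the two halves of each block meets $\p$ in
at most a line. So the stabilizer of $u=\sum_{\eps\in\cK}x_{-\eps}$ can be written
down block by block, for all types and all $\p$ at once. Both the positive and the
negative results are read off from it, in terms of the values of
$H=\sum_{\eps\in\cK}h_\eps$ on the highest roots of the Levi factor. We use only
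standard Lie theory, the elementary properties of the cascade and, at one point,
Panyushev's theorem for $\fsl_6$.

Several ingredients come from earlier work. The form $u$ goes back to Kostant
\cite{Ko} and Joseph \cite{Jo}. It is used throughout \cite{BM}, where the
centralizer of the associated semisimple element serves to exclude some cases in
type $\mathrm{E}_8$. Panyushev \cite{P23} computed the stabilizer of $u$ in the
nilradical. For a Borel subalgebra, $H/2$ is the cascade element of \cite{P22},
whose spectrum is bounded there by a length computation like that of
Lemma~\ref{l-bessel}. Proposition~\ref{p-red} is an instance of Mackey's method,
cf.~\cite{Du} and \cite[Section~2]{MY}.

\medskip

Here is the plan of the paper. Section~\ref{S-1} fixes the notations.
Section~\ref{S-2} contains the block computation and reduces the problem to the
Levi factor. The criterion is proved in Section~\ref{S-3} (Theorem~\ref{t-crit}).
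The classification is stated and deduced in Section~\ref{S-4}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notations and standard facts}\label{S-1}

\subsection{}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex simple Lie algebra, with Killing form
$\kappa$, root system $\Delta$ and set of simple roots $\pi$. We fix a Chevalley
basis, with root vectors $x_\delta\in\g_\delta$ and coroots
$h_\delta=[x_\delta,x_{-\delta}]$, and we write $\pr{\lambda}{\delta}=\lambda(h_\delta)$.

A subalgebra of $\g$ will be called \emph{reductive} if it is a reductive Lie
algebra whose center consists of semisimple elements of $\g$. Let $\tau$ be the
antilinear automorphism of $\g$ with $\tau x_\delta=-x_{-\delta}$. Its fixed points
form a compact real form, so every $\tau$-stable subalgebra is reductive.

Fix $\pi'\subset\pi$ and let $\Delta'$ be the root system that it generates. Let
$\p=\p^+_{\pi'}=\fl\oplus\m$ be the standard parabolic subalgebra whose Levi factor
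$\fl$ has root system $\Delta'$, and let $P$ be the corresponding subgroup of the
adjoint group. The spaces $\p$ and $\m$ are the $\kappa$-orthogonals of each other.
We view $f\in\g$ as the linear form $\kappa(f,\cdot)$ on $\p$ and set
$B_f(x,y)=\kappa(f,[x,y])$. The stabilizer of $f$ is the kernel of $B_f$ on $\p$:
$$\p(f)=\{x\in\p \mid [f,x]\in\m\}.$$
The center of $\p$ is zero, so $\p$ is quasi-reductive if and only if some $\p(f)$
is reductive. The next lemma is due to Duflo, cf.~\cite[Section~2]{MY}. We include
the proof.

\begin{lemma}\label{l-gen}
If $\p$ is quasi-reductive, then for all $f$ in a dense open subset of $\p^*$ the
stabilizer $\p(f)$ is a torus, and $f$ does not vanish on $\p(f)$ unless $\p(f)=0$.
\end{lemma}

\begin{proof}
Let $\fk=\p(f)$ be reductive, let $\ft$ be a Cartan subalgebra of $\fk$ and let $U$
be a complement of $\fk$ in $\p$. Since $\fk$ is algebraic, $\kappa$ is nondegenerate
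on $\fk$ and on $\ft$. For $y\in\ft$ we have $\ft\subset\p(f+y)$. If $y$ is regular
in $\fk$, then $B_y$ is nondegenerate on $[\ft,\fk]$. As $B_f$ has kernel $\fk$, the
form $B_f+tB_y$ is then nondegenerate on $U\oplus[\ft,\fk]$ for small $t\neq0$.
Hence $\p(f+y)=\ft$ for all $y$ in a dense open subset $\Omega$ of $\ft$. If
$\ft\neq0$, we shrink $\Omega$ so that these forms $f+y$ do not vanish on $\ft$.
The map $P\times\Omega\to\p^*$, $(g,y)\mapsto g\cdot(f+y)$, is a submersion, because
$\p\cdot(f+y)$ is the annihilator of $\ft$ and $\kappa$ identifies $\ft$ with $\ft^*$.
So its image contains a dense open set.
\end{proof}

\subsection{}
Kostant's \emph{cascade} $\cE=\{\eps_1,\eps_2,\dots\}$ is built inductively. The roots
orthogonal to $\eps_1,\dots,\eps_{i-1}$ form a root system generated by a subset of
$\pi$. If it is not empty, choose one of its irreducible components $\Delta_i$ and let
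$\eps_i$ be the highest root of $\Delta_i$. The roots of $\cE$ are pairwise strongly
orthogonal, and the product of the reflections $s_\eps$, $\eps\in\cE$, is the longest
element $w_0$ of the Weyl group, see \cite[Section~1]{Ko}. We set $\delta^*=-w_0\delta$
and call $\pi'$ \emph{symmetric} if $\pi'^*=\pi'$.

The \emph{leading root} of $\delta\in\Delta$ is the first $\eps_i$ which is not
orthogonal to $\delta$. Then $\delta\in\Delta_i$. As $\eps_i$ is the highest root of
$\Delta_i$, the integer $\pr{\delta}{\eps_i}$ has the sign of $\delta$, and it is
$\pm1$ unless $\delta=\pm\eps_i$. Set
$$\cK=\cE\setminus\Delta',\qquad u=\sum_{\eps\in\cK}x_{-\eps},\qquad
H=\sum_{\eps\in\cK}h_\eps,\qquad \h_0=\bigcap_{\eps\in\cK}\ker\eps .$$
Thus $(-\tau u,H,u)$ satisfies the relations of an $\fsl_2$-triple.

Every cascade root which is not orthogonal to $\delta$ lies in $\Delta_i$. If
$\eps_i\in\Delta'$, then $\Delta_i\subset\Delta'$, so $\delta\in\Delta'$ and
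$\delta\perp\cK$. Therefore:
\begin{equation}\label{e-lead}
\text{a root orthogonal to $\cK$ lies in $\Delta'$; any other root has its leading
root in $\cK$.}
\end{equation}
We denote by $D$ the set of positive roots of $\Delta'$ which are not orthogonal to
$\cK$. Finally, put
$$\bar\delta=-\Big(\prod_{\eps\in\cK}s_\eps\Big)\delta
=\sum_{\eps\in\cK}\pr{\delta}{\eps}\eps-\delta .$$
This root is obtained from $\delta^*$ by reflections in roots of $\Delta'$. Hence
\begin{equation}\label{e-bar}
\bar\delta(H)=\delta(H),\qquad\text{and}\qquad
\bar\delta\in\Delta'\iff\delta^*\in\Delta'.
\end{equation}

\section{Reduction to the Levi factor}\label{S-2}

\subsection{}
Let $\fa$ be the direct sum of the algebras
$\fsl_2(\eps)=\g_{-\eps}\oplus\C h_\eps\oplus\g_\eps$, for $\eps\in\cK$. A root in
the lattice $\Z\cK$ has an even pairing with its leading root, so it lies in $\pm\cK$.
Call \emph{block} the sum of the root spaces in a nonzero class modulo $\Z\cK$. Then
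$\g$ is the direct sum of $\fa\oplus\h_0$ and of the blocks. This decomposition is
$\fa$-stable and compatible with $\p$, $\fl$ and $\m$.

\begin{lemma}\label{l-block}
A block $M$ is a simple $\fa$-module. Either it is trivial, and then $M=\g_\delta$
with $\delta\perp\cK$, or $M=\C^2\otimes W$, where $\C^2=\C v_+\oplus\C v_-$ is the
standard module of one factor $\fsl_2(\eps)$ and $W$ is a simple module of the other
factors. In the second case:

{\rm (i)} $M\cap\n^{\pm}=v_\pm\otimes W$.

{\rm (ii)} Let $w^+$ and $w^-$ be a highest and a lowest weight vector of $W$. Up to
scalars, the only root vectors of $M$ which can lie in $\fl$ are $v_-\otimes w^+$ and
$v_+\otimes w^-$. If the first has weight $-\delta$, the second has weight $\bar\delta$.
\end{lemma}

\begin{proof}
The weights of $\fa$ on $M$ have multiplicity one and are congruent modulo the root
lattice of $\fa$. Two simple $\fa$-modules with congruent weights have a weight in
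common, so $M$ is simple. Suppose that it is not trivial, and let $\eps$ be the first
root of $\cK$ such that $\fsl_2(\eps)$ acts nontrivially. By \eqref{e-lead}, $\eps$ is
the leading root of the highest weight of $M$, which therefore takes the value $1$ on
$h_\eps$. So $M=\C^2\otimes W$. All the roots of $M$ now have leading root $\eps$,
whence (i).

Let $\beta\in\Delta'$ be a positive root of $M$ and let $\eps'\in\cK\setminus\{\eps\}$.
If $\beta-\eps'$ were a root, it would be positive by (i), and
$\beta=(\beta-\eps')+\eps'$ would force $\eps'\in\Delta'$. So $x_\beta$ is a multiple
of $v_+\otimes w^-$. Negative roots are treated in the same way. The weights of
$v_-\otimes w^+$ and $v_+\otimes w^-$ are exchanged by $\prod_{\eps\in\cK}s_\eps$,
which gives the last claim.
\end{proof}

\begin{corollary}\label{c-sign}
Let $\delta\in D$. Then $\pr{\delta}{\eps}=1$ for one root $\eps\in\cK$, and
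$\pr{\delta}{\eps'}\le0$ for all the other roots $\eps'\in\cK$. If
$\delta^*\in\Delta'$, then $\delta(H)\le0$.
\end{corollary}

\begin{proof}
In its block, $x_{-\delta}$ is a multiple of $v_-\otimes w^+$. This gives the first
claim, and $\delta(H)\le 1$. If $\delta(H)=1$, then $\delta+\bar\delta=\eps\notin\Delta'$,
so $\delta^*\notin\Delta'$ by \eqref{e-bar}.
\end{proof}

\subsection{}
The stabilizer in $\p$ of the restriction of $u$ to $\m$ is
$\tilde\s=\{x\in\p\mid[u,x]\in\p\}$. Let $\s$ and $\fr$ be the images of $\tilde\s$
and of $\p(u)$ under the projection $\p\to\fl$. Here is the main computation of the
paper.

\begin{proposition}\label{p-stab}
{\rm (i)} $\p(u)\cap\m=0$.

{\rm (ii)} $\s$ is the direct sum of $\h_0$, of the $\g_\delta$ with $\delta\perp\cK$,
and of one line $\C y_\delta$ for each $\delta\in D$. If $\delta^*\in\Delta'$ and
$\delta(H)=0$, then $y_\delta\in x_{-\delta}+\C x_{\bar\delta}$ and $[u,y_\delta]=0$.
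Otherwise $y_\delta=x_{-\delta}$.

{\rm (iii)} $\fr$ is the sum of the same spaces, except for the lines $\C y_\delta$
with $\delta^*\in\Delta'$ and $\delta(H)=-1$.
\end{proposition}

\begin{proof}
We work in one summand of $\g$ at a time. In $\fa\oplus\h_0$, the algebra $\tilde\s$
cuts out $\h_0\oplus\bigoplus_{\eps\in\cK}\g_\eps$, and $\p(u)$ cuts out $\h_0$. The
trivial blocks lie in $\fl\cap\p(u)$.

Let $M=\C^2\otimes W$, and let $N$ be the action of $u-x_{-\eps}$ on $W$. With
$x_{-\eps}v_+=v_-$, we have for $a,b\in W$
\begin{equation}\label{e-u}
[u,\;v_+\otimes a+v_-\otimes b]=v_+\otimes Na+v_-\otimes(a+Nb).
\end{equation}
Let $-\delta$ be the weight of $v_-\otimes w^+$. If $\delta\notin\Delta'$, then
$M\cap\p=v_+\otimes W$ by Lemma~\ref{l-block}, and \eqref{e-u} gives
$M\cap\tilde\s=0$.

Suppose now that $\delta\in\Delta'$, that is $\delta\in D$. The eigenvalue of $H$ on
$w^+$ is $n=1-\delta(H)$. By $\fsl_2$-theory, $N^jw^+$ is a nonzero multiple of $w^-$
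if $j=n$, and has no component on $w^-$ otherwise. So Lemma~\ref{l-block}(ii) and
\eqref{e-bar} give:
\begin{equation}\label{e-m}
v_+\otimes N^jw^+\in\m,\ \text{ unless $j=n$ and $\delta^*\in\Delta'$, when it spans }
\g_{\bar\delta}\subset\fl .
\end{equation}
By \eqref{e-u}, the space $M\cap\tilde\s$ is defined by $b\in\C w^+$ and
$a+Nb\in\C w^+$. It has the basis
$$z=v_-\otimes w^+-v_+\otimes Nw^+,\qquad z'=v_+\otimes w^+ .$$
If $\delta^*\in\Delta'$, then $n\ge1$ by Corollary~\ref{c-sign}; so $z'\in\m$ in all
cases. By \eqref{e-m} with $j=1$, the image of $z$ in $\fl$ is, up to a scalar, an
element $y_\delta$ as in (ii). Indeed, if $n=1$ and $\delta^*\in\Delta'$, then $z$
itself lies in $\fl$ and commutes with $u$, because
$$[u,z]=-v_+\otimes N^2w^+ .$$
Finally, $[u,z']$ has a nonzero component on $v_-\otimes w^+\in\fl$, while $[u,z]$ has
none. By \eqref{e-m} with $j=2$, we get $M\cap\p(u)=0$ if $n=2$ and
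$\delta^*\in\Delta'$, and $M\cap\p(u)=\C z$ otherwise. This proves (i) and (iii).
\end{proof}

The space $\tilde\s$ is the $B_u$-orthogonal of $\m$, so $B_u$ induces an alternating
form $c$ on $\s$. For $\xi\in\fl$, let $\s(\xi)$ be the kernel of $c+B_\xi$ on $\s$.

\begin{proposition}\label{p-red}
For $\xi\in\fl$, the projection $\p\to\fl$ maps $\p(u+\xi)$ isomorphically onto
$\s(\xi)$. In particular $\ker c=\fr$. Moreover, $\p$ is quasi-reductive if and only if
$\s(\xi)$ is reductive for some $\xi\in\fl$.
\end{proposition}

\begin{proof}
Put $f=u+\xi$. As $\xi$ vanishes on the ideal $\m$, we have
$B_f(\m,\cdot)=B_u(\m,\cdot)$. Hence $\tilde\s$ is the $B_f$-orthogonal of $\m$, and
$\p(f)\cap\m=\p(u)\cap\m=0$. The $B_f$-orthogonal of $\tilde\s$ is then
$\m\oplus\p(f)$, so the kernel of $B_f$ on $\tilde\s$ is $(\m\cap\tilde\s)\oplus\p(f)$.
Passing to $\s=\tilde\s/(\m\cap\tilde\s)$ gives the first claim. The projection comes
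from a morphism of algebraic groups, so $\p(f)$ is reductive if and only if $\s(\xi)$ is.

Since $\p(u)\cap\m=0$, the map $\p\to\m^*$, $x\mapsto B_u(x,\cdot)$, is onto. So the
$P$-orbit of $u|_\m$ is open in $\m^*$, and every form in a dense open subset of $\p^*$
is conjugate to some $u+\xi$. The last claim now follows from Lemma~\ref{l-gen}.
\end{proof}

\section{A criterion for quasi-reductivity}\label{S-3}

In this section $\g$ is still an arbitrary simple Lie algebra.

\begin{definition}
A connected component of $\pi'$ is \emph{critical} if its highest root $\theta$
satisfies $\theta(H)=-2$.
\end{definition}

\begin{theorem}\label{t-crit}
{\rm (i)} If $\pi'$ has a critical component, then $\p$ is not quasi-reductive.

{\rm (ii)} If $\pi'$ is symmetric and has no critical component, then $\p$ is
quasi-reductive. More precisely, $\p(u)=\fr$ is the centralizer of $u$ and $\tau u$
in $\fl$.
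\end{theorem}

When $w_0=-1$, every $\pi'$ is symmetric and the theorem is a complete criterion.
Its proof uses the following bound.

\begin{lemma}\label{l-bessel}
Let $\delta\in D$. Then $\delta(H)\ge-2$. In case of equality, $\delta$ lies in the
span of $\cK$ and $|\pr{\eps}{\delta}|\le1$ for all $\eps\in\cK$.
\end{lemma}

\begin{proof}
By Corollary~\ref{c-sign}, and by Bessel's inequality for the orthogonal family $\cK$,
\[
2-\delta(H)=\sum_{\eps\in\cK}|\pr{\delta}{\eps}|
\le\sum_{\eps\in\cK}\pr{\delta}{\eps}\pr{\eps}{\delta}\le4 .
\]
The last two assertions express that the two inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-crit}]
(i) Let $\theta$ be the highest root of a critical component. By
Proposition~\ref{p-stab}, $x_{-\theta}$ lies in $\fr=\ker c$. We claim that it is
central in $\s$. If so, it is a nonzero nilpotent central element of every $\s(\xi)$,
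and Proposition~\ref{p-red} concludes.

The vector $x_{-\theta}$ commutes with $\h_0$ by Lemma~\ref{l-bessel}, and with
$\fl\cap\n^-$ because $\theta$ is a highest root. By Proposition~\ref{p-stab}(ii) and
\eqref{e-bar}, it remains to see that it commutes with $x_\delta$ when
$\delta\in\Delta'$ is positive and $\delta(H)=0$. Suppose not. Then $\theta-\delta$ is
a positive root of $\Delta'$ and $\pr{\delta}{\theta}=1$. As $\theta$ is in the span of
$\cK$, we have $\delta\in D$. By Corollary~\ref{c-sign}, the orthogonal projection of
$\delta$ on this span is $\frac12(\eps-\eps')$ for some $\eps,\eps'\in\cK$. Thus
$\pr{\eps}{\theta}-\pr{\eps'}{\theta}=2$, and Lemma~\ref{l-bessel} gives
$\pr{\eps}{\theta}=1$ and $\pr{\eps'}{\theta}=-1$. Corollary~\ref{c-sign}, applied to
$\theta$, now shows that $\theta-\delta$ has a nonpositive pairing with every root of
$\cK$. But $(\theta-\delta)(H)=-2$, so $\theta-\delta\in D$. This contradicts
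Corollary~\ref{c-sign}.

(ii) By Corollary~\ref{c-sign}, the positive roots of $\Delta'$ are nonpositive on $H$.
So in each component the smallest value is taken by the highest root, and
Lemma~\ref{l-bessel} gives $\delta(H)\in\{0,-1\}$ for all $\delta\in D$. By
Proposition~\ref{p-stab}, $\fr$ is then spanned by elements which commute with $u$ and
$H$, hence with $\tau u$. Conversely, the centralizer of $u$ and $\tau u$ in $\fl$ lies
in $\p(u)$. As $\p(u)$ projects isomorphically onto $\fr$, these three algebras
coincide. The centralizer is $\tau$-stable, hence reductive.
\end{proof}

\section{Classification}\label{S-4}

From now on $\g$ is of exceptional type. The simple roots are numbered as in \cite{BM}.
This is Bourbaki's numbering, except that $\al_1$ is the long root in type $\mathrm{G}_2$.

\begin{theorem}[{Baur--Moreau \cite[Theorems 5.1 and 5.2]{BM}}]\label{t-main}
The parabolic subalgebra $\p^+_{\pi'}$ fails to be quasi-reductive exactly in the
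following two situations.

{\rm (i)} Some connected component of $\pi'$ belongs to the following list:

\smallskip
\begin{tabular}{ll}
$\mathrm{G}_2$, $\mathrm{F}_4$: & $\{\al_1\}$;\\
$\mathrm{E}_6$: & $\{\al_2\}$;\\
$\mathrm{E}_7$: & $\{\al_1\}$, $\{\al_4\}$, $\{\al_6\}$, $\{\al_1,\al_3,\al_4\}$,
$\{\al_4,\al_5,\al_6\}$, $\{\al_1,\al_3,\al_4,\al_5,\al_6\}$;\\
$\mathrm{E}_8$: & the six subsets listed for $\mathrm{E}_7$, and $\{\al_8\}$,
$\{\al_6,\al_7,\al_8\}$,\\
& $\{\al_4,\al_5,\al_6,\al_7,\al_8\}$, $\{\al_1,\al_3,\al_4,\al_5,\al_6,\al_7,\al_8\}$.
\end{tabular}
\smallskip

{\rm (ii)} $\g$ has type $\mathrm{E}_6$, and $\pi'$ is
$\{\al_1,\al_2,\al_3,\al_4,\al_6\}$ or $\{\al_1,\al_2,\al_4,\al_5,\al_6\}$.
\end{theorem}

\subsection{}
We write $\theta_{ij\dots}$ for the highest root of a connected subset
$\{\al_i,\al_j,\dots\}$ of $\pi$. Since $w_0=\prod_{\eps\in\cE}s_\eps$, we have
$\al+\al^*=\sum_{\eps\in\cE}\pr{\al}{\eps}\eps$ for every root $\al$. Table~\ref{T-rel}
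gives these relations for the simple roots outside $\cE$. It also colours the simple
roots: the \emph{black} ones are those in $\cE$, and the others are \emph{white} or
\emph{grey}. The value $\al(H)$ is the sum, in the relation for $\al$, of the
coefficients of the cascade roots which are not in $\Delta'$.

\begin{table}[h]\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}
\hline
 & black & white & grey\\
\hline
$\mathrm{G}_2$ & $\al_2$ & $2\al_1=\theta_{12}-3\al_2$ & \\
\hline
$\mathrm{F}_4$ & $\al_2$ & $2\al_1=\theta_{1234}-\theta_{234}-\theta_{23}-\al_2$
 & $2\al_3=\theta_{23}-\al_2$\\
 & & & $2\al_4=\theta_{234}-\theta_{23}$\\
\hline
$\mathrm{E}_6$ & $\al_4$ & $2\al_2=\theta_{123456}-\theta_{13456}-\theta_{345}-\al_4$
 & $\al_3+\al_5=\theta_{345}-\al_4$\\
 & & & $\al_1+\al_6=\theta_{13456}-\theta_{345}$\\
\hline
$\mathrm{E}_7$, $\mathrm{E}_8$ & $\al_2,\al_3,\al_5,\al_7$
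 & $2\al_4=\theta_{2345}-\al_2-\al_3-\al_5$ & \\
 & & $2\al_6=\theta_{234567}-\theta_{2345}-\al_5-\al_7$ & \\
 & & $2\al_1=\theta_{1234567}-\theta_{234567}-\theta_{2345}-\al_3$ & \\
$\mathrm{E}_8$ only & & $2\al_8=\theta_{12345678}-\theta_{1234567}-\theta_{234567}-\al_7$ & \\
\hline
\end{tabular}
\medskip
\caption{\label{T-rel} The simple roots in terms of the cascade.}
\end{table}

The subsets listed in Theorem~\ref{t-main}(i) are precisely the chains whose vertices
are alternately white and black, and whose ends are white.

\begin{lemma}\label{l-list}
Let $C$ be a connected component of $\pi'$. If $C$ is in the list of
Theorem~\ref{t-main}{\rm (i)}, then it is critical. The converse holds if $\pi'$ is
symmetric.
\end{lemma}

\begin{proof}
A black $\al\in C$ is orthogonal to $\cK$, so $\al(H)=0$.

Suppose first that $C$ is of type A and has no grey vertex. Then the colours alternate
along $C$, and the only cascade roots supported in $C$ are its black vertices. So a white
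$\al\in C$ with $d$ neighbours in $C$ has $\al(H)=1-(3-d)=d-2$. Summing over $C$, we see
that $C$ is critical if and only if its ends are white, that is, if and only if it is in
the list.

For any other $C$, assume that $\pi'$ is symmetric; we show that $\al(H)=0$ for all
$\al\in C$. If $\al$ is grey, the two cascade roots in its relation are both in $\Delta'$
or both outside, so $\al(H)=0$. Let $\al$ be white. Then $C=\pi$ in type $\mathrm{G}_2$,
and $H=0$. In type $\mathrm{F}_4$, $C$ contains $\al_1,\al_2,\al_3$. In type E, it
contains $\al_2,\al_3,\al_4,\al_5$ (for $\mathrm{E}_6$, by symmetry). Since $C$ is
connected, Table~\ref{T-rel} shows that at least two of the three roots subtracted in the
relation for $\al$ lie in $\Delta'$. The two other cascade roots have coefficients $1$
and $-1$, and are both in $\Delta'$ or both outside. Again $\al(H)=0$.
\end{proof}

Together with Theorem~\ref{t-crit}, this proves Theorem~\ref{t-main} in types
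$\mathrm{G}_2$, $\mathrm{F}_4$, $\mathrm{E}_7$ and $\mathrm{E}_8$, where $w_0=-1$. It also
proves it in type $\mathrm{E}_6$ when $\pi'$ is symmetric or has $\{\al_2\}$ as a component.

\subsection{}
It remains to treat type $\mathrm{E}_6$ when $\pi'$ is not symmetric and $\{\al_2\}$ is
not a component.

Suppose that $\al_2\notin\pi'$. We use a special case of the transitivity property of
\cite{BM}, which takes a few lines. Grade $\g$ by the eigenvalues of $h_{\eps_1}$. Then
$\g_0=\C h_{\eps_1}\oplus\g'$ with $\g'\simeq\fsl_6$, and
$$\p=\p'\oplus(\C h_{\eps_1}\oplus\g_1\oplus\g_2),$$
where $\p'=\p\cap\g'$ is parabolic in $\g'$. For $f=x_{-\eps_1}+f'$ with $f'\in\g'$, the
two summands are $B_f$-orthogonal. The form $B_f$ is nondegenerate on the second one,
since $\g_1\oplus\g_2$ is a Heisenberg algebra with center $\g_2=\C x_{\eps_1}$. Hence
$\p(f)=\p'(f')$. By \cite{P05}, every parabolic subalgebra of $\fsl_n$ has a linear form
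whose stabilizer is a torus. So $\p$ is quasi-reductive.

We may now assume that $\pi'=\{\al_2,\al_4\}\cup\{\al_j\mid j\in J\}$, with
$J\subset\{1,3,5,6\}$. Up to the diagram automorphism, $J$ is one of
$$\{1\},\quad\{3\},\quad\{3,6\},\quad\{1,3\},\quad\{1,3,5\},\quad\{1,3,6\}.$$
We have to show that $\p$ is quasi-reductive in the first five cases and not in the last.

\medskip\noindent
\emph{The first four cases.} Here $\cK=\cE\setminus\{\al_4\}$, and the roots orthogonal to
$\cK$ are $\pm\al_4$. On $\h_0$, the roots $\al_1,\al_3,\al_4$ are coordinates, and
$\al_2=-\frac12\al_4$, $\al_6=-\al_1$. The only $\delta\in D$ with $\delta^*\in\Delta'$ are
$\al_2$ and $\theta_{24}$, and both have $\delta(H)=-1$. Write $y_{ij\dots}$ for
$x_{-\theta_{ij\dots}}$. By Propositions~\ref{p-stab} and~\ref{p-red},
$$\s=\h_0\oplus\g_{\al_4}\oplus(\fl\cap\n^-),$$
the form $c$ pairs $y_2$ with $y_{24}$, and its kernel is spanned by $\h_0$ and the other
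root vectors.

Take $\xi=\sum_{\eta\in F}x_\eta$, with $F$ as in Table~\ref{T-E6}. (In the last three rows,
$u+\xi$ is close to the forms of Tauvel and Yu \cite{TY}.) The form $B_\xi$ pairs two root
vectors exactly when the sum of their weights lies in $-F$. The table lists all the
nonzero pairings between root vectors of $\s$ under $c+B_\xi$.

\begin{table}[h]\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$J$ & $F$ & pairings\\
\hline
$\{1\}$ & $\al_1$ & $y_{24}\edge y_2$\\
$\{3\}$ & $\theta_{234}$ & $y_3\edge y_{24}\edge y_2\edge y_{34}$\\
$\{3,6\}$ & $\theta_{234},\ \al_6$ & $y_3\edge y_{24}\edge y_2\edge y_{34}$\\
$\{1,3\}$ & $\theta_{1234},\ \theta_{34},\ -\al_4$
 & $y_{13}\edge y_{24}\edge y_2\edge y_{134}$,\quad $y_1\edge y_{234}$,\quad $y_3\edge y_4$\\
\hline
\end{tabular}
\medskip
\caption{\label{T-E6} Four cases in type $\mathrm{E}_6$.}
\end{table}

These are paths with an even number of vertices, so the form is nondegenerate on the span
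of the vectors shown. The space $\h_0$ pairs only with the $x_{-\eta}$, $\eta\in F$, and $F$
is linearly independent on $\h_0$. No other root vector is left, apart from $x_{\pm\al_4}$
in the first three rows. In these rows $\s(\xi)$ is therefore the sum of $\fsl_2(\al_4)$ and
of $\h_0\cap\bigcap_{\eta\in F}\ker\eta$, and in the last row $\s(\xi)=0$. In each case $\p$
is quasi-reductive by Proposition~\ref{p-red}.

\medskip\noindent
\emph{The case $J=\{1,3,5\}$.} Here $\cK=\{\theta_{123456},\theta_{13456}\}$ is the same as
for the symmetric subset $\{\al_2,\al_3,\al_4,\al_5\}$, on which $H$ vanishes. Let $\fl_0$ be
the Levi subalgebra attached to this subset, and write $\fl=V^-\oplus\fl_0\oplus V^+$, where
$V^\pm=\bigoplus\g_{\pm\delta}$ over the positive roots $\delta\in\Delta'$ which involve
$\al_1$. The $V^\pm$ are abelian, and dual to each other. By Proposition~\ref{p-stab} and
Theorem~\ref{t-crit}(ii), we have $c=0$ and $\s=\s_0\oplus V^-$, where $\s_0$ is the
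centralizer of $u$ and $\tau u$ in $\fl_0$. For $\xi\in V^+$ it follows that
$$\s(\xi)=\{y\in\s_0\mid[y,\xi]=0\}\oplus\{v\in V^-\mid\kappa(v,[\s_0,\xi])=0\}.$$
Take $\xi=x_{\al_1}+x_\theta$, with $\theta=\theta_{12345}$. The algebra $\s_0$ contains the
$\fsl_4$ with simple roots $\al_3,\al_4,\al_5$. It also contains the element of $\h_0$ on
which $\al_1,\dots,\al_6$ take the values $1,0,0,0,0,-1$, and this element acts on $V^+$ as
the identity. Under $\fsl_4$ we have $V^+=\C^4\oplus(\C^4)^*$, where $x_{\al_1}$ is a lowest
weight vector of one summand and $x_\theta$ is a highest weight vector of the other. So the
invariant pairing of these two vectors is not zero. Since $\mathrm{SL}_4$ is transitive on
each nonzero level set of this pairing, $[\s_0,\xi]=V^+$. Thus $\s(\xi)$ is the centralizer
of $\xi$ in $\s_0$.

Finally, $(\xi,\,h_{\al_1}+h_\theta,\,-\tau\xi)$ is an $\fsl_2$-triple whose middle element is
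central in $\fl_0$. So an element of $\fl_0$ which commutes with $\xi$ also commutes with
$\tau\xi$. Hence $\s(\xi)$ is $\tau$-stable, and $\p$ is quasi-reductive.

\medskip\noindent
\emph{The case $J=\{1,3,6\}$.} We have $\p=\q\oplus\g_{-\al_6}$, where $\q$ is the parabolic
subalgebra of the case $J=\{1,3\}$. We saw that
$$f_0=\sum_{\eps\in\cE}x_{-\eps}+x_{\theta_{1234}}+x_{\theta_{34}}$$
has zero stabilizer in $\q$. So $\dim\q$ is even and the orbit of $f_0$ is open in $\q^*$.
Hence $\dim\p$ is odd, and every form in a dense open subset of $\p^*$ is conjugate to some
$f=f_0+b\,x_{\al_6}$, $b\in\C$.

We finish with a scaling argument, of the kind used by Ammari \cite{Am}. Let $h\in\h$ be the
element on which $\al_1,\dots,\al_6$ take the values $1,-1,-2,1,2,-1$. The four cascade roots
take the value $1$ on $h$, while $\theta_{1234}$, $\theta_{34}$ and $\al_6$ take the value $-1$.
Thus $[h,f]=-f$, and for $x\in\p(f)$ we get $\kappa(f,x)=B_f(h,x)=0$. So $f$ vanishes on
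$\p(f)$, which is not zero because $\dim\p$ is odd. By Lemma~\ref{l-gen}, $\p$ is not
quasi-reductive. This completes the proof of Theorem~\ref{t-main}.\qed

\end{document}
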